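\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\FEF}{\ensuremath{\mathsf{FEF}}}
\newcommand{\PO}{\ensuremath{\mathsf{PO}}}
\newcommand{\charity}{\mathrm{charity}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pick}{\mathrm{Pick}}

\title{\bfseries Fair and Efficient Allocations under Convex Constraints:\\ Exact Computation and Truthful Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the allocation of $m$ divisible goods to $n$ agents with individual constraints, where unassigned goods go to a charity. Barman, Caragiannis, and Shyam proved that, for additive valuations and one budget constraint per agent, a feasibly envy-free (\FEF) and Pareto-optimal (\PO) allocation exists, and that finding one is in PPAD.

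We extend their theorem to all convex constraints that permit the empty bundle and to all continuous concave valuations, with a stronger conclusion: there are attainable value thresholds such that \emph{every} feasible allocation meeting them is \FEF{} and proportional. For arbitrary polyhedral constraints and piecewise-linear concave valuations, this places the computation of an exact \FEF{} and \PO{} allocation in PPAD, and it gives a polynomial-time algorithm for three agents. We also obtain a polynomial-time algorithm for any fixed number of additive agents with a fixed number of budgets each.

Finally, we show that truthfulness can be added at a polylogarithmic cost. Under generalized assignment constraints, there is a deterministic truthful mechanism that is $O(\log n)$-\FEF{}, also towards the charity, and $O(\log n\log(nm))$-\PO.
\end{abstract}

\section{Introduction}
Envy-freeness and Pareto-optimality are the standard fairness and efficiency requirements for divisible goods. Without constraints, a competitive equilibrium from equal incomes delivers both~\cite{V74}. In applications, however, an agent can often use only certain bundles. She may have limited storage, several separate budgets, or a need for goods in fixed proportions. Envy should then be measured against the part of another bundle that she could actually use. This leads to \emph{feasible envy-freeness} (\FEF), which also forbids envy towards the unassigned goods, called the \emph{charity}~\cite{BKSS23}.

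Barman, Caragiannis, and Shyam~\cite{BCS26} studied \emph{generalized assignment constraints}, in which each agent has one budget and her own sizes for the goods. Their main theorem states that, for additive valuations, an \FEF{} and \PO{} allocation exists and the problem of finding one is in PPAD. The proof compares goods by their value per unit of size, and so depends on there being a single budget. They also showed that no truthful mechanism is both \FEF{} and \PO, and asked whether approximations of these two properties can be achieved truthfully.

We remove the restrictions to one budget and to additive valuations from their theorem, identify cases that can be solved in polynomial time, and answer their question with polylogarithmic factors.

\subsection{Our Results and Contributions}

\noindent{\bf Fairness and Efficiency:}
Let each constraint set be compact, convex, and contain the empty bundle, and let the valuations be continuous and concave. We show that there is an attainable vector $U\in\mathbb{R}^n$ such that every feasible allocation giving each agent $i$ value at least $U_i$ is \FEF{} and proportional (Theorem~\ref{thm:main}). Pareto-optimality then requires only one further optimization. Thus, although the \FEF{} allocations can form a non-convex set~\cite{BCS26}, they always contain a nonempty convex set that is closed under Pareto improvements. Convexity, concavity, and feasibility of the empty bundle are each necessary.

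The bare existence of an \FEF{} and \PO{} allocation can also be deduced from equilibrium theorems for satiable agents~\cite{MC92,GTV22}, and we do not claim it as new. Our contribution is a fixed-point formulation in $n$ variables that involves no prices or welfare weights. It is piecewise linear whenever the instance is, which makes exact computation possible. Equilibria, in contrast, can be irrational even in matching markets~\cite{VY21}.
\medskip

\noindent{\bf Computation:}
For arbitrary polyhedral constraints that permit the empty bundle, and piecewise-linear concave valuations, finding an exact \FEF{} and \PO{} allocation is in PPAD (Theorem~\ref{thm:ppad}). This matches the hardness result of Tr\"obst and Vazirani~\cite{TV24}. In the same generality, we solve the problem in polynomial time for up to three agents (Theorem~\ref{thm:three}). For additive valuations, we do so for any fixed number of agents and budgets (Theorem~\ref{thm:fixed}).
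\medskip

\noindent{\bf Fairness, Efficiency, and Truthfulness:}
Under generalized assignment constraints, we give a deterministic truthful mechanism that is $O(\log n)$-\FEF{} and $O(\log n\log(nm))$-\PO{} (Theorem~\ref{thm:truthful}). For comparison, letting each agent choose from a $1/n$ share of every good guarantees a factor of $n$ for both properties. We know of no earlier truthful mechanism with a sublinear \FEF{} guarantee. The main difficulty is the charity: a truthful mechanism must leave almost nothing of a good that many agents want.

\subsection{Additional Related Work}
Cole and Tao~\cite{CT21} obtained envy-free and efficient lotteries through a fixed point over welfare weights. Caragiannis, Hansen, and Rathi~\cite{CHR23} proved PPAD membership for that problem when the admissible partitions are listed explicitly, and the proof in~\cite{BCS26} builds on their work. Echenique, Miralles, and Zhang~\cite{EMZ21} construct efficient pseudo-market equilibria under polyhedral constraints, with no envy between agents who face the same constraints.

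The closest computational work for our utility model is by Garg, Tao, and V\'egh~\cite{GTV22}, who compute approximate equilibria for a fixed number of agents in time polynomial in the inverse of the accuracy. Exact equilibria for a fixed number of agents can be found for separable utilities~\cite{DK08} and in matching markets~\cite{AJT17}. Polynomial-time algorithms that relax fairness or efficiency by a constant factor appear in~\cite{TV24,GTV25}. For indivisible goods under generalized assignment constraints, see~\cite{BKSS23,LT26}.

The partial allocation mechanism of Cole, Gkatzelis, and Goel~\cite{CGG13} is truthful and efficient up to a factor of $e$. It can discard a constant fraction of every good, so envy towards the charity can be linear in $n$.

\section{Notation and Preliminaries}
A bundle is a vector in $[0,1]^m$. Inequalities between vectors are component-wise, and $\one$ is the all-ones vector. Agent $i\in[n]$ has a constraint set $\F_i\subseteq[0,1]^m$ and a valuation $v_i$. An allocation $x=(x_1,\dots,x_n)$ is \emph{feasible} if $\sum_i x_i\le\one$ and $x_i\in\F_i$ for all $i$. The charity receives $x_{\charity}=\one-\sum_i x_i$. The best use that agent $i$ can make of a bundle $z$ has value
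\[
u_i(z)=\max\{v_i(y): y\in\F_i,\ y\le z\}.
\]

\begin{definition}
A feasible allocation $x$ is \FEF{} if $v_i(x_i)\ge u_i(x_j)$ for all $i\in[n]$ and $j\in[n]\cup\{\charity\}$. It is \emph{proportional} if $v_i(x_i)\ge u_i(\one/n)$ for all $i$. It is \PO{} if no feasible allocation is at least as good for all agents and strictly better for one.
\end{definition}

\noindent{\bf Classes of Instances.}
An instance is \emph{convex} if each $\F_i$ is compact and convex, $0\in\F_i$, and $v_i$ is continuous and concave on $\F_i$. Valuations need not be monotone, and constraint sets need not be downward closed. A convex instance is \emph{polyhedral} if each set $\{(y,a):y\in\F_i,\ a\le v_i(y)\}$ is given by rational linear inequalities, possibly with auxiliary variables. An instance with \emph{generalized assignment constraints} has $v_i(y)=\sum_g v_{i,g}y_g$ and $\F_i=\{y\in[0,1]^m:\sum_g s_i(g)y_g\le B_i\}$, with all data nonnegative.

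In Sections~\ref{sec:existence} and~\ref{sec:computation} we assume that $n\ge2$ and
\[
v_i(0)=\min_{\F_i}v_i=0,\qquad \max_{\F_i}v_i=1 .
\]
This loses no generality. We can discard bundles that are worse than the empty one, set aside agents for whom the empty bundle is optimal, and rescale. If at most one agent remains, she receives her favorite bundle.
\medskip

\noindent{\bf Truthful Mechanisms.}
As in~\cite{BCS26}, constraints are public and valuations are private. A mechanism maps reported valuations to a feasible allocation. It is \emph{truthful} if no agent can raise her value by misreporting, whatever the others report.

A feasible allocation $x$ is \emph{$\alpha$-\FEF} if $\alpha\, v_i(x_i)\ge u_i(x_j)$ for all $i\in[n]$ and $j\in[n]\cup\{\charity\}$. Let $N^+$ be the set of agents with $u_i(\one)>0$. We call $x$ \emph{$\beta$-\PO} if all these agents have positive value in $x$ and
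\[
\sum_{i\in N^+}\frac{v_i(y_i)}{v_i(x_i)}\le\beta\,|N^+|\qquad\text{for every feasible allocation }y.
\]
In particular, no feasible allocation improves all of them by a factor greater than $\beta$. By the AM--GM inequality, their Nash welfare is also within a factor $\beta$ of the optimum.

\section{Existence of \FEF{} and \PO{} Allocations}\label{sec:existence}
We certify that agent $i$ does not envy agent $j$ by replacing $j$ with a copy of $i$. Using copies of agents to test an allocation is a classical idea~\cite{DS63,V74}. Here we need only one copy at a time.

For $U\in[0,1]^n$ and $i\ne j$, let $f_{ij}(U)$ be the optimal value of the following program, or $-\infty$ if it is infeasible:
\begin{equation}\label{eq:clone}
\begin{aligned}
\max\quad & v_i(y_i)\\
\text{s.t.}\quad & 2y_i+\textstyle\sum_{k\ne i,j}y_k\le\one,\\
& v_k(y_k)\ge U_k &&\forall\,k\ne i,j,\\
& y_k\in\F_k &&\forall\,k\ne j.
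\end{aligned}
\end{equation}

\begin{definition}
A vector $U\in[0,1]^n$ is \emph{safe} if $f_{ij}(U)\le U_i$ for all $i\ne j$. A feasible allocation $x$ \emph{meets} $U$ if $v_i(x_i)\ge U_i$ for all $i$. The vector $U$ is \emph{attainable} if some feasible allocation meets it.
\end{definition}

\begin{lemma}\label{lem:safe}
Let $U$ be safe and attainable. Every feasible allocation that meets $U$ is \FEF. Any one of them that maximizes $\sum_i v_i(x_i)$ is also \PO.
\end{lemma}
\begin{proof}
Let $x$ meet $U$, let $i\ne j$, and take $y\in\F_i$ with $y\le x_j+x_{\charity}$. The bundles $y_i=(x_i+y)/2$ and $y_k=x_k$, for $k\ne i,j$, are feasible in~\eqref{eq:clone}. Hence
\[
\tfrac12\bigl(v_i(x_i)+v_i(y)\bigr)\le v_i(y_i)\le f_{ij}(U)\le U_i\le v_i(x_i).
\]
So $i$ does not envy even the union of $j$'s bundle and the charity. For the second claim, a Pareto improvement would still meet $U$ and would have a larger sum of values.
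\end{proof}

The functions $f_{ij}$ can jump to $-\infty$. To obtain a continuous map, we allow the supply to be exceeded at a cost. Let $\hat f_{ij}(U)$ be the value of~\eqref{eq:clone} after adding a variable $t\in[0,n]$, replacing the supply $\one$ by $(1+t)\one$, and replacing the objective by $v_i(y_i)-nt$. This program is always feasible, and $f_{ij}\le\hat f_{ij}\le1$. Set $\hat f_{ii}(U)=u_i(\one/n)$, and define $G:[0,1]^n\to[0,1]^n$ by
\[
G_i(U)=\max_{j\in[n]}\hat f_{ij}(U).
\]

\begin{lemma}\label{lem:continuous}
The map $G$ is continuous.
\end{lemma}
\begin{proof}
Each $\hat f_{ij}$ is finite, concave, and nonincreasing. It is upper semicontinuous, since optimal solutions along a convergent sequence of vectors have a limit point that is feasible for the limit vector. For lower semicontinuity, fix $U$ and $\theta\in(0,1)$. Every $U'\in[0,1]^n$ sufficiently close to $U$ satisfies $U'\le(1-\theta)U+\theta\one$, and therefore
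\[
\hat f_{ij}(U')\ge(1-\theta)\hat f_{ij}(U)+\theta\hat f_{ij}(\one).
\]
Now let $\theta\to0$.
\end{proof}

A fixed point of $G$ is clearly safe. It is also attainable, even though $G$ does not refer to any allocation among the original $n$ agents.

\begin{lemma}\label{lem:attainable}
Every fixed point $U$ of $G$ is attainable.
\end{lemma}
\begin{proof}
The sets $Y_k=\{y\in\F_k:v_k(y)\ge U_k\}$ are nonempty, compact, and convex. If $U$ is not attainable, then $\sum_kY_k$ is disjoint from $\{z\in\mathbb{R}^m:z\le\one\}$. Strict separation gives $p\ge0$ with $p\cdot\one=1$ such that the numbers $e_k=\min_{y\in Y_k}p\cdot y$ satisfy $\sum_k e_k>1$.

Choose an agent $i$ with the largest $e_i$. Since $e_i>1/n$, no bundle in $Y_i$ lies below $\one/n$, and so $U_i>u_i(\one/n)$. Thus $U_i=\hat f_{ij}(U)$ for some $j\ne i$. Take an optimal solution $(y,t)$ of this program, so that $v_i(y_i)=U_i+nt$. The bundle $y_i/(1+nt)$ lies in $\F_i$, and by concavity its value is at least $(U_i+nt)/(1+nt)\ge U_i$. Consequently,
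\[
p\cdot y_i\ge(1+nt)e_i\ge e_i+t .
\]
Multiplying the supply constraint by $p$ and using $e_i\ge e_j$, we obtain
\[
1+t\ \ge\ 2(e_i+t)+\sum_{k\ne i,j}e_k\ \ge\ 2t+\sum_ke_k\ >\ 1+2t,
\]
which contradicts $t\ge0$.
\end{proof}

These lemmas yield our main theorem.

\begin{theorem}\label{thm:main}
Every convex instance has a safe and attainable vector $U$ such that all feasible allocations meeting $U$ are \FEF{} and proportional. In particular, it has an allocation that is \FEF, proportional, and \PO.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:continuous} and Brouwer's theorem, $G$ has a fixed point $U$. It is safe and satisfies $U_i\ge u_i(\one/n)$ for all $i$. Apply Lemmas~\ref{lem:attainable} and~\ref{lem:safe}.
\end{proof}

\noindent{\bf Necessity of the Assumptions.}
Take two goods and two identical agents with valuation $5y_1+3y_2$ and constraint set $\{y\in[0,1]^2:y_1y_2=0\}$. This set is compact and downward closed, but not convex. If the agents share a good, one of them has value at most $5/2$. So the only Pareto-optimal value pairs are $(5,3)$ and $(3,5)$, and in both the poorer agent is envious. The same happens without constraints for the non-concave valuation $\max\{5y_1,3y_2\}$. Finally, with one good, $\F_1=\{1\}$, $\F_2=[0,1]$, and $v_2(y)=y$, the only feasible allocation is not \FEF.

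\section{Computation of \FEF{} and \PO{} Allocations}\label{sec:computation}
In a polyhedral instance, all programs of Section~\ref{sec:existence} are linear. By Lemma~\ref{lem:safe}, it suffices to compute a safe and attainable vector, after which one linear program gives the allocation. We first show how to turn approximate solutions into exact ones.

\begin{lemma}\label{lem:round}
Let $h_1,\dots,h_q:[0,1]^n\to\mathbb{R}$ be the optimal values of rational linear maximization programs whose right-hand sides are affine in $U$. Let $b$ be their total encoding length. Each $h_e$ is $2^{\mathrm{poly}(b)}$-Lipschitz. Moreover, there is $\eps=2^{-\mathrm{poly}(b)}$ with the following property. Given $T\subseteq[q]$ and a rational $\tilde U\in[0,1]^n$ with
\[
h_e(\tilde U)\le\eps\quad(e\in[q]),\qquad h_e(\tilde U)\ge-\eps\quad(e\in T),
\]
one can compute in polynomial time a vector $U\in[0,1]^n$ with $h_e(U)\le0$ for all $e$, and with equality for $e\in T$.
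\end{lemma}
\begin{proof}
The dual feasible regions do not depend on $U$. Hence $h_e$ is a minimum of affine functions, one for each basic dual solution, and each of them has encoding length $\mathrm{poly}(b)$. This gives the Lipschitz bound.

Solve the duals at $\tilde U$ to obtain such affine functions $\ell_e\ge h_e$ with $\ell_e(\tilde U)=h_e(\tilde U)$. Then minimize $\eta\ge0$ subject to
\[
U\in[0,1]^n,\qquad \ell_e(U)\le\eta\quad(e\in[q]),\qquad h_e(U)\ge-\eta\quad(e\in T).
\]
Writing the last constraints with the primal variables makes this a linear program of encoding length $\mathrm{poly}(b)$, independently of $\tilde U$ and $\eps$. Its optimum is therefore either zero or at least $2^{-\mathrm{poly}(b)}$. The optimum is at most $\eps$, so it is zero for a sufficiently small choice of $\eps$.
\end{proof}

We use the following standard fact~\cite{P94,EY10}. Suppose that a map $G:[0,1]^n\to[0,1]^n$ can be evaluated in polynomial time and has a Lipschitz constant of polynomial bit length. Then, for $\eps>0$ given in binary, finding $\tilde U$ with $\|G(\tilde U)-\tilde U\|_\infty\le\eps$ is in PPAD.

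\begin{theorem}\label{thm:ppad}
Every polyhedral instance has a rational allocation of polynomial encoding length that is \FEF, proportional, and \PO. Finding one is PPAD-complete.
\end{theorem}
\begin{proof}
Take $\eps$ from Lemma~\ref{lem:round} for the functions $h_{ij}(U)=\hat f_{ij}(U)-U_i$, where $i,j\in[n]$. Finding an $\eps$-approximate fixed point $\tilde U$ of $G$ is in PPAD. Let $T$ contain, for each $i$, a pair $(i,j)$ that attains $G_i(\tilde U)$. Lemma~\ref{lem:round} returns an exact fixed point, and Lemmas~\ref{lem:attainable} and~\ref{lem:safe} give the allocation.

Hardness is due to Tr\"obst and Vazirani~\cite{TV24}, who prove it for envy-free and Pareto-optimal fractional perfect matchings with additive values. To embed their problem, use unit sizes and budgets and add $1$ to every value. Every \PO{} allocation is then a fractional perfect matching, and preferences over such matchings are unchanged.
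\end{proof}

\subsection{Three Agents}
Call an arc $(i,j)$, with $i\ne j$, \emph{active} at $U$ if $f_{ij}(U)\ge U_i$. Active arcs provide a second certificate of attainability.

\begin{lemma}\label{lem:cycle}
If the arcs active at $U$ contain a directed cycle $C$, then $U$ is attainable.
\end{lemma}
\begin{proof}
For each arc $(i,j)$ of $C$, take an optimal solution of~\eqref{eq:clone}. View it as two bundles for $i$, none for $j$, and one for every other agent. Over all arcs, each agent $k$ receives exactly $|C|$ bundles, all in $\F_k$ and of value at least $U_k$. The total amount used is at most $|C|\one$. Give each agent the average of her bundles.
\end{proof}

\begin{theorem}\label{thm:three}
For polyhedral instances with at most three agents, an \FEF{} and \PO{} allocation can be computed in polynomial time.
\end{theorem}
\begin{proof}
For two agents, the vector with $U_i=u_i(\one/2)$ is safe and attainable. For three agents, $f_{ij}$ depends only on the threshold of the third agent, and we write it as a function of that number. It is nonincreasing and maps $[0,1]$ into $[0,1]$.

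Take $\eps$ from Lemma~\ref{lem:round} for the six functions $f_{ij}-U_i$. By Lemmas~\ref{lem:round} and~\ref{lem:cycle}, it suffices to find a point at which all six are at most $\eps$ and the active arcs contain a cycle.

Assume without loss of generality that $f_{13}(1)\ge f_{12}(1)$, and let $t_0=\max\{0,f_{13}(1)-\eps\}$. For $t\in[t_0,1]$ define
\begin{align*}
a(t)&=\min\{w\in[0,1]:\ w\ge f_{23}(t),\ \ t\ge f_{13}(w)-\eps w\},\\
b(t)&=\min\{w\in[0,1]:\ w\ge f_{32}(t),\ \ t\ge f_{12}(w)-\eps w\}.
\end{align*}
Both sets contain $w=1$. The function $f_{13}(w)-\eps w$ is concave and decreases at rate at least $\eps$. Hence $a$ is Lipschitz with a constant of polynomial bit length, and it can be evaluated by linear programming. The same holds for $b$. In each minimum, at least one of the two inequalities is an equality.

Consider the following continuous path in $[0,1]^3$.
\begin{enumerate}
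\item Follow $(t,a(t),b(t))$ as $t$ decreases from $1$ to $t_0$.
\item Raise $U_2$ to $1$.
\item Raise $U_3$ to $1$.
\end{enumerate}
Along the whole path, $f_{ij}-U_i\le\eps$ whenever $j\in\{2,3\}$. On the first leg, each of the vertices $2$ and $3$ has an incoming active arc. On the other two legs, $(1,3)$ is active, because $f_{13}(U_2)\ge f_{13}(1)\ge t_0$. On the second leg, the arc into vertex $2$ stays active, because $U_1$ and $U_3$ do not move.

It remains to control $h=\max\{f_{21}(U_3)-U_2,\ f_{31}(U_2)-U_3\}$. At the start of the path, $a(1)=f_{23}(1)$ and $b(1)=f_{32}(1)$, so $(2,3)$ and $(3,2)$ form an active cycle. If $h\le0$ there, we are done.

Otherwise, since $h\le0$ at the end of the path, polynomially many bisection steps find a point with $0<h\le\eps$. At this point vertex $1$ has an incoming active arc. On the first two legs, every vertex then has one, so there is an active cycle. On the third leg $U_2=1$, so $h>0$ forces $(3,1)$ to be active, and it forms a cycle with $(1,3)$.
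\end{proof}

\subsection{A Fixed Number of Agents and Budgets}
Suppose now that valuations are additive and that each agent has $r$ budget constraints, so that $s_i(g)$ and $B_i$ are vectors in $\mathbb{R}_+^r$. The case $r=1$ is that of generalized assignment constraints. We combine Theorem~\ref{thm:main} with a cell enumeration, in the spirit of~\cite{DK08,AJT17,CHR23}.

\begin{theorem}\label{thm:fixed}
For fixed $n$ and $r$, an \FEF{} and \PO{} allocation can be computed in polynomial time.
\end{theorem}
\begin{proof}
Fix $i\ne j$, and dualize the threshold and budget constraints in~\eqref{eq:clone} with multipliers $w_k\ge0$ and $\lambda_k\in\mathbb{R}_+^r$. Put
\[
a_{i,g}=\tfrac12\bigl(v_{i,g}-\lambda_i\cdot s_i(g)\bigr),\qquad a_{k,g}=w_kv_{k,g}-\lambda_k\cdot s_k(g)\quad(k\ne i,j).
\]
For attainable $U$ the program is feasible, and duality gives
\[
f_{ij}(U)=\min_{w,\lambda\ge0}\Bigl(\sum_{k\ne j}\lambda_k\cdot B_k-\sum_{k\ne i,j}w_kU_k+\sum_g\max\bigl\{0,\max_{k\ne j}a_{k,g}\bigr\}\Bigr).
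\]
The hyperplanes $a_{k,g}=0$ and $a_{k,g}=a_{k',g}$ cut the nonnegative orthant into cells on which the objective is affine. So the minimum is attained at a vertex of a cell. These vertices do not depend on $U$, and they can be listed in polynomial time because the dimension is at most $n(r+1)$. Each vertex defines an affine function of $U$ that bounds $f_{ij}$ from above.

Try all polynomially many ways of choosing one such function $\ell_{ij}$ for each pair. For each choice, use linear programming to look for a feasible $x$ and a vector $U\in[0,1]^n$ with $\ell_{ij}(U)\le U_i\le v_i(x_i)$ for all $i\ne j$. Any solution gives a safe and attainable $U$. By Theorem~\ref{thm:main}, some choice has a solution.
\end{proof}

\section{Can Truthfulness Be Added at a Small Cost?}\label{sec:truthful}
No truthful mechanism is exactly \FEF{} and \PO~\cite{BCS26}. We show that polylogarithmic relaxations suffice.

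\begin{theorem}\label{thm:truthful}
For $n\ge2$ agents under generalized assignment constraints, there is a deterministic truthful mechanism whose output is always $O(\log n)$-\FEF{} and $O(\log n\log(nm))$-\PO.
\end{theorem}

The mechanism averages over the ways of splitting the agents into two groups. Most agents choose from menus that limit how much of each good they may take. The remaining few choose from the leftovers with enlarged budgets, which keeps the charity small. The limits must change little when a few agents are removed, and we begin by constructing such limits.

We may assume that $B_i=1$ for all $i$. A positive budget can be rescaled. If $B_i=0$, we treat her value for every good of positive size as zero, whatever she reports, and reset $B_i=1$. This is harmless, because the mechanism never gives an agent a good of value zero. Throughout, let
\[
L=\max\{16,\lceil2\log_2n\rceil\},\qquad d=8L,\qquad\text{so that}\quad d+n\le2^L.
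\]

\subsection{Stable Caps}
A \emph{market} consists of a finite set of items, public weights $\sigma_{i,h}\ge0$, and reported additive values. Agent $i$ lists her items of positive value in decreasing order of value per unit weight. Items of weight zero come first, and ties are broken by index.

For a vector $c$ of caps and a budget $b$, let $\Pick_i(c,b)$ be the bundle obtained by going down her list and taking as much of each item as its cap and the remaining budget allow. This bundle maximizes her reported value over $\{y:0\le y\le c,\ \sigma_i\cdot y\le b\}$.

For an item $h$ on her list, let $z_{i,h}(c)$ be the sum of $\sigma_{i,h'}c_{h'}$ over the listed items $h'$ up to and including $h$. Define her \emph{interest} in $h$ as
\[
\phi_{i,h}(c)=\frac1{1+z_{i,h}(c)},
\]
and set $\phi_{i,h}=0$ for unlisted items. Interest is nonincreasing in $c$, and $\phi_{i,h}(\theta c)\ge\phi_{i,h}(c)/\theta$ for $\theta\ge1$.

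\begin{lemma}\label{lem:caps}
For every $S\subseteq[n]$ there is a unique positive vector $c(S)$ such that
\[
c_h(S)=\bigl(d+A_h(S)\bigr)^{-(1-1/L)},\qquad\text{where}\quad A_h(S)=\sum_{i\in S}\phi_{i,h}(c(S)).
\]
It has the following properties.
\begin{enumerate}
\item[(a)] $1/(d+A_h(S))\le c_h(S)\le2/(d+A_h(S))$.
\item[(b)] If $J\subseteq S$, then $c(S)\le c(S\setminus J)$. If also $|J|\le d$, then $c(S\setminus J)\le2c(S)$.
\item[(c)] $\sum_{i\in S}\Pick_i(c(S\setminus\{i\}),1)\le12\cdot\one$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $T_S(c)_h=(d+\sum_{i\in S}\phi_{i,h}(c))^{-(1-1/L)}$ preserves order and satisfies $T_S(\theta c)\le\theta^{1-1/L}T_S(c)$ for $\theta\ge1$. It is therefore a contraction of the positive orthant in the complete metric $\max_h|\ln c_h-\ln c'_h|$, and has a unique fixed point $c(S)$. By iteration, $T_S(c)\le c$ implies $c(S)\le c$, and likewise with both inequalities reversed.

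Part (a) follows from $(d+n)^{1/L}\le2$. The first claim of (b) follows from $T_S\le T_{S\setminus J}$. For the second, if $|J|\le d$, then
\[
d+\sum_{i\in S\setminus J}\phi_{i,h}(2c(S))\ \ge\ d+\frac{A_h(S)-|J|}2\ \ge\ \frac{d+A_h(S)}2 .
\]
Hence $T_{S\setminus J}(2c(S))\le2c(S)$.

For (c), suppose that $\Pick_i(c,1)$ contains some of item $h$. Then all earlier items fit in the budget, so $z_{i,h}(c)\le1+\sigma_{i,h}c_h$. The amount taken is at most
\[
\min\{c_h,1/\sigma_{i,h}\}\le\frac{3c_h}{2+\sigma_{i,h}c_h}\le3c_h\,\phi_{i,h}(c).
\]
For $c=c(S\setminus\{i\})$, part (b) bounds this by $6c_h(S)\phi_{i,h}(c(S))$. Sum over $i\in S$ and apply (a).
\end{proof}

From now on, $S$ is a random set that omits each agent independently with probability $1/L$, and $c^*=c([n])$. The next lemma says that these omissions raise each cap by only a constant factor on average.

\begin{lemma}\label{lem:moment}
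There is an absolute constant $C$ such that $\E[c_h(S)^2]\le C(c^*_h)^2$ for every item $h$.
\end{lemma}
\begin{proof}
Let $\rho_h=c_h(S)/c^*_h\ge1$ and $R=\max_h\E[\rho_h^2]$. Fix an item $h$ that attains $R$, and write
\[
\phi_i^*=\phi_{i,h}(c^*),\qquad N=d+\sum_{i\in[n]}\phi_i^*,\qquad X=\sum_{i\notin S}\phi_i^*,\qquad Y=\frac N{N-X}.
\]
We have $\phi_{i,h}(c(S))=\phi_i^*/\tau_i$, where $\tau_i=(1+z_{i,h}(c(S)))/(1+z_{i,h}(c^*))$ if $i$ lists $h$, and $\tau_i=1$ otherwise. Each $\tau_i$ is a convex combination of $1$ and the variables $\rho_{h'}$, with coefficients that do not depend on $S$. The same is true of $\tau=(d+\sum_{i\in[n]}\phi_i^*\tau_i)/N$, and hence $\E[\tau^2]\le R$.

By the Cauchy--Schwarz inequality,
\[
(N-X)^2\le\Bigl(d+\sum_{i\in S}\phi_i^*/\tau_i\Bigr)\Bigl(d+\sum_{i\in S}\phi_i^*\tau_i\Bigr)\le(d+A_h(S))\,N\tau .
\]
Thus $\rho_h^2\le Y^4\tau^{2(1-1/L)}$. H\"older's inequality gives $R\le\E[Y^{4L}]^{1/L}R^{1-1/L}$, that is, $R\le\E[Y^{4L}]$.

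If $X\le N/2$, then $Y^{4L}\le e^{8LX/N}$. If $X>N/2$, then $Y^{4L}\le(N/d)^{4L}\le e^{N/2}\le e^{2X-N/2}$. By independence, $\E[e^{\lambda X}]\le\exp((e^\lambda-1)N/L)$ for all $\lambda\ge0$. Apply this with $\lambda=8L/N\le1$, where $e^\lambda-1\le2\lambda$, and with $\lambda=2$, where $(e^2-1)/L<1/2$. We obtain $R\le e^{16}+1$.
\end{proof}

We also need the omitted agents to be interested in the items that interest $S$. This requires an argument, because $c(S)$ depends on who is omitted. The proof adapts the moment method by which stability implies generalization in differential privacy~\cite{DFH15}. Let $D_h(S)=\sum_{i\notin S}\phi_{i,h}(c(S))$.

\begin{lemma}\label{lem:outside}
For every item $h$ and integer $1\le k\le d$,
\[
\Pr\bigl[A_h(S)-k\ge4L\,(D_h(S)+k)\bigr]\le2^{-k}.
\]
\end{lemma}
\begin{proof}
Let $J$ range over ordered $k$-tuples of distinct agents. For $S'$ disjoint from $J$, put
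\[
\Psi(S',J)=\prod_{i\in J}\frac{\phi_{i,h}(c(S'))}{D_h(S')},
\]
with $\Psi=0$ if $D_h(S')=0$. For each $S'$, the sum of $\Psi(S',J)$ over all $J$ disjoint from $S'$ is at most $1$. Since $\Pr[S=S'\cup J]\le L^k\Pr[S=S']$, it follows that
\[
\E\Bigl[\sum_{J\subseteq S}\Psi(S\setminus J,J)\Bigr]\le L^k .
\]
For $J\subseteq S$, Lemma~\ref{lem:caps}(b) gives $\phi_{i,h}(c(S\setminus J))\ge\phi_{i,h}(c(S))/2$ and $D_h(S\setminus J)\le D_h(S)+k$. Since every interest is at most $1$,
\[
\sum_{J\subseteq S}\Psi(S\setminus J,J)\ \ge\ \Bigl(\frac{\max\{A_h(S)-k,\,0\}}{2(D_h(S)+k)}\Bigr)^k .
\]
On the event in the statement, the right-hand side is at least $(2L)^k$. Markov's inequality completes the proof.
\end{proof}

\subsection{The Mechanism}
We use two markets. The first controls the charity, and the second provides efficiency.

In the \emph{plain market}, the items are the goods, with weights $\sigma_{i,g}=200L\,s_i(g)$.

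For the \emph{priced market}, let $\Lambda=O(\log(nm))$ be the least positive integer with $2^{\Lambda-1}>3mnL\Lambda$. Cut each good $g$ into $\Lambda$ equal items $h=(g,t)$, for $0\le t<\Lambda$. Item $h=(g,t)$ has the fixed price $\pi_h=2^t/m$, value $v_{i,g}/\Lambda$, and weight $\sigma'_{i,h}=(s_i(g)+\pi_h)/\Lambda$. Primed symbols refer to this market. Its bundles are converted back to goods when they are assigned.

For every $S\subseteq[n]$, construct bundles $x^S_1,\dots,x^S_n$ in two stages.
\begin{enumerate}
\item Each agent $i\in S$ receives
\[
x_i^S=\tfrac1{24}\Pick_i(c(S\setminus\{i\}),1)+\tfrac1{24}\Pick'_i(c'(S\setminus\{i\}),1).
\]
\item The agents $i\notin S$ are served in order of index. Let $r$ be the vector of goods left at $i$'s turn, and let $y=\min\{c(S),\,r/(80L)\}$, taken component-wise. She receives
\[
x_i^S=80L\sum_{k=0}^L2^{-k-1}\,\Pick_i(y,2^k).
\]
\end{enumerate}
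The output is the deterministic allocation $x=\E[x^S]$. A bundle in the second stage may exceed its owner's budget; only the average has to respect it.

\begin{lemma}\label{lem:truthful}
The mechanism is truthful, and its output is feasible.
\end{lemma}
\begin{proof}
For fixed $S$, the caps offered to an agent do not depend on her own report. Her bundle is a fixed nonnegative combination of picks, each of which is optimal for her reported values. So reporting truthfully maximizes her value for every $S$, and hence in $x$.

By Lemma~\ref{lem:caps}(c), each market uses at most half of every good in the first stage. An agent in the second stage receives at most $80Ly\le r$. Thus the supply is respected. A first-stage bundle has size at most $1/12$. A second-stage bundle has size at most
\[
80L\cdot\frac{L+1}2\cdot\frac1{200L}=\frac{L+1}5,
\]
and an agent is in the second stage with probability $1/L$. So each $x_i$ has size less than $1$.
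\end{proof}

\begin{lemma}\label{lem:charity}
The output satisfies $x_{\charity}\le O(L)\,c^*$.
\end{lemma}
\begin{proof}
Fix a good $g$, and abbreviate $A=A_g(S)$ and $D=D_g(S)$. Call $S$ \emph{bad} if more than $80L\,c_g(S)$ of the good remains after both stages. Let $q=Lc_g^*$. By Lemma~\ref{lem:moment},
\[
x_{\charity,g}\le80L\,\E[c_g(S)]+\Pr[S\text{ is bad}]=O(q)+\Pr[S\text{ is bad}].
\]

Suppose that $S$ is bad. Then every agent $i\notin S$ is offered $y_g=c_g(S)$. We claim that she receives at least $20L\,c_g(S)\bigl(\phi_{i,g}(c(S))-1/n\bigr)$ of the good. This is trivial if her interest is at most $1/n$. Otherwise $z=z_{i,g}(c(S))\le2^L$. Let $k\ge0$ be the least integer with $2^k\ge z$. Since $y\le c(S)$, the bundle $\Pick_i(y,2^k)$ contains all of $y_g$. Also, $2^{-k-1}\ge1/(4(1+z))$, which proves the claim. Summing over $i\notin S$ gives $20L\,c_g(S)(D-1)\le1$. By Lemma~\ref{lem:caps}(a),
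\[
D\le1+\frac{d+A}{20L}\le2+\frac A{20L}.
\]

Now $2^{-L}\le q\le1/4$, so $\kappa=\lceil\log_2(1/q)\rceil$ lies between $2$ and $L$. If $S$ is bad and $A\ge40\kappa L$, then $D+\kappa\le A/(10L)$ and $A-\kappa\ge A/2$. By Lemma~\ref{lem:outside}, this has probability at most $2^{-\kappa}\le q$. If $A<40\kappa L$, then $c_g(S)\ge1/(48\kappa L)$. By Lemma~\ref{lem:moment} and Markov's inequality, this has probability $O(\kappa^2q^2)$, which is $O(q)$ because $q<2^{1-\kappa}$. Hence $\Pr[S\text{ is bad}]=O(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:truthful}]
Truthfulness and feasibility are given by Lemma~\ref{lem:truthful}. Let $\bar c=c'([n])$, and let $V_i$ and $V_i'$ be agent $i$'s values for $\Pick_i(c^*,1)$ and $\Pick'_i(\bar c,1)$. She belongs to $S$ with probability at least $15/16$, so Lemma~\ref{lem:caps}(b) gives
\begin{equation}\label{eq:value}
v_i(x_i)\ge(V_i+V_i')/26 .
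\end{equation}

\emph{Fairness.}
Suppose that $y\in\F_i$ and $y\le O(L)c^*$. Its plain weight is at most $200L$. After scaling down by a factor $O(L)$, it respects the caps $c^*$ and budget $1$, and so $v_i(y)\le O(L)V_i$. By Lemma~\ref{lem:charity}, this bounds the envy towards the charity.

Split the bundle $x_j$ of another agent into the parts that come from the two markets. The plain part is at most $(1/12+80L)\,\E[c(S)]\le O(L)c^*$, so the same bound applies to it. The priced part, viewed as a vector of items, is at most $\E[c'(S)]/12\le O(1)\bar c$. The price terms contribute at most $1$ to its weight, because they do so in each of $j$'s picks. Hence any sub-bundle of this part that is feasible for $i$ has $\sigma'_i$-weight at most $2$, and therefore value $O(V_i')$. Every feasible sub-bundle of $x_j$ is a sum of feasible sub-bundles of the two parts. By~\eqref{eq:value}, $x$ is $O(L)$-\FEF.

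\emph{Efficiency.}
We work in the priced market at the caps $\bar c$. Let $n^+=|N^+|$, and assume that $n^+\ge1$. Only agents in $N^+$ have nonempty lists. Call item $h$ \emph{crowded} if $A'_h=A'_h([n])$ exceeds $d$. Let $I_h$ be the set of agents who list $h$ and have $z'_{i,h}\le n$. All other agents together have interest at most $1$ in $h$. So, for crowded $h$,
\[
\bar c_h\sum_{i\in I_h}\phi'_{i,h}\ \ge\ \frac{A'_h-1}{d+A'_h}\ \ge\ \frac13 .
\]
On the other hand, summing along the list of any agent $i$ gives
\[
\sum_{h:\,i\in I_h}\frac{\pi_h}\Lambda\,\bar c_h\,\phi'_{i,h}\ \le\sum_{h:\,i\in I_h}\frac{\sigma'_{i,h}\bar c_h}{1+z'_{i,h}}\ \le\ \int_0^n\frac{\mathrm{d}z}{1+z}\ \le\ L .
\]
Together, these inequalities show that the crowded items have total price at most $3n^+L\Lambda$. In particular, by the choice of $\Lambda$, no item of the highest price is crowded.

Let $p_g$ be the price of the cheapest uncrowded item of good $g$. It equals either $1/m$ or twice the price of a crowded item of $g$. Hence $\sum_gp_g\le1+6n^+L\Lambda$.

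Now take any feasible allocation $y$, and put $K_i=2d\Lambda+1+p\cdot y_i$. Agent $i$ can obtain the bundle $y_i/K_i$ by taking an amount $\Lambda y_{i,g}/K_i\le1/(2d)$ of the cheapest uncrowded item of each good $g$. This respects the caps by Lemma~\ref{lem:caps}(a), and has weight at most $(1+p\cdot y_i)/K_i\le1$. Therefore $v_i(y_i)\le K_iV_i'$. Since $V_i'>0$ for $i\in N^+$, inequality~\eqref{eq:value} yields
\[
\sum_{i\in N^+}\frac{v_i(y_i)}{v_i(x_i)}\ \le\ 26\Bigl(n^+(2d\Lambda+1)+\sum_gp_g\Bigr)\ =\ O(L\Lambda)\,n^+ .\qedhere
\]
\end{proof}

\section{Conclusion}
Under convex constraints, feasible envy-freeness can be enforced by $n$ value thresholds. This gives exact \FEF{} and \PO{} allocations in PPAD for all polyhedral instances, and in polynomial time in several cases with few agents. We do not know whether Theorem~\ref{thm:three} extends to every fixed number of agents.

Under generalized assignment constraints, both properties survive truthfulness up to polylogarithmic factors. We have no matching lower bounds, and our mechanism averages over exponentially many sets of agents. It remains open whether constant factors can be achieved. The question of~\cite{BCS26} whether a truthful mechanism can be exactly \FEF{} for three or more agents also remains open.

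\end{document}
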